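\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{\textbf{Gaussian fluctuations for subcritical Hastings--Levitov growth regularised near the particle scale}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hastings--Levitov model HL$(\alpha)$ for $0<\alpha<1$, with particle sizes computed from the derivative of the cluster map at distance $\sigma$ from the unit circle. Gaussian fluctuations were known for $\sigma=\infty$, and for $\sigma\ge c^{1/4-\ve}$ over bounded times, where $c$ is the particle capacity. It was left open whether a different behaviour appears between $c^{1/4}$ and the particle scale $c^{1/2}$. We show that the fluctuations stay Gaussian until $\sigma$ is within a logarithmic factor of the particle scale. With high probability, and for all times at once, each Laurent coefficient down to that scale agrees to leading order with an explicit sum of independent variables. This gives central limit theorems under capacity rescaling, in the small-particle limit, and near the boundary, where the variance is proportional to $1/(1-\alpha)$.
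\end{abstract}

\tableofcontents

\section{Introduction}
Bacterial colonies and mineral deposits grow at a rate which depends on the shape they have already formed. The Eden model \cite{eden} and diffusion limited aggregation \cite{dla} are the classical descriptions of this feedback. Hastings and Levitov \cite{HL} placed off-lattice versions of both in a family HL$(\alpha)$ of iterated conformal maps. They predicted that clusters are round for $\alpha<1$ and turbulent for $\alpha>1$.

Rigorous work usually smooths the feedback over a length $\sigma$, and the question is how much of the resulting picture is caused by the smoothing. In this paper we determine the fluctuations for all $0<\alpha<1$ when $\sigma$ is only logarithmically larger than one particle.

\subsection{Outline of the model}
Let $\Delta=\{|z|>1\}$. For each $a>0$ we are given a particle $P_a\subset\Delta$ and a conformal map $f^{(a)}:\Delta\to\Delta\setminus P_a$ with $f^{(a)}(z)/z\to e^a$ as $z\to\infty$. We assume that, for some constant $\Lambda$,
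\begin{equation}\label{part}
P_a\subset P_b\subset\{|z-1|\le\Lambda\sqrt b\}\qquad\text{for }0<a\le b\le1 .
\end{equation}
Slits, half-disks and tangent disks are examples.

Fix $c>0$, $0<\alpha<1$ and a deterministic sequence $(\sigma_n)$. Let $\theta_1,\theta_2,\dots$ be independent and uniform on $[0,2\pi)$. Set $\phi_0(z)=z$ and
\begin{equation}\label{model}
c_n=c\,|\phi_{n-1}'(e^{\sigma_n+i\theta_n})|^{-\alpha},\qquad
\phi_n(z)=\phi_{n-1}\big(e^{i\theta_n}f^{(c_n)}(e^{-i\theta_n}z)\big).
\end{equation}
The cluster is the complement of $\phi_n(\Delta)$, and $\log\phi_n'(\infty)=C_n:=c_1+\dots+c_n$. The original model has $\sigma_n=0$. When $\sigma_n=\infty$ for all $n$, the capacities are deterministic and equal to
\[
\gamma_n=ce^{-\alpha T_{n-1}},\qquad T_n=\gamma_1+\dots+\gamma_n ,
\]
which is approximately $c/(1+\alpha cn)$. The $n$th particle therefore has diameter of order $\sqrt{\gamma_n}$ before it is mapped onto the cluster. Our assumption on the regularisation is
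\begin{equation}\label{reg}
\rho_n\le\sigma_n\le\infty,\qquad\text{where }\ \rho_n=\sqrt{\gamma_n}\,L_n^{24},\quad L_n=\log(1/\gamma_n).
\end{equation}
We have not tried to optimise the exponent $24$.

\subsection{Previous work}
For $\alpha=0$, Rohde and Zinsmeister \cite{RZ} constructed the limit under capacity rescaling, in which $c$ is fixed and $n\to\infty$. In the small-particle limit $c\to0$, Norris and Turner \cite{NT} proved convergence to a disk and Silvestri \cite{Sil} identified log-correlated Gaussian fluctuations. For $\alpha>0$, Viklund, Sola and Turner \cite{VST} obtained the disk limit when $\sigma\gg(\log(1/c))^{-1/2}$.

Liddle and Turner \cite{LT} treated capacity rescaling for $0<\alpha<2$ with deterministic capacities which approximate the case $\sigma=\infty$. They proved convergence to a disk and a central limit theorem at scale $n^{-1/2}$. In their model the shape of the cluster has no effect on the particles, and nothing changes at $\alpha=1$.

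The closest results to ours are due to Norris, Silvestri and Turner \cite{NST1,NST2}, who work with a larger two-parameter family of models. For HL$(\alpha)$ with $\alpha<1$ and $n=O(1/c)$, they prove the disk limit for $\sigma\ge c^{1/2-\ve}$ and Gaussian fluctuations for $\sigma\ge c^{1/4-\ve}$. They point out in \cite[Section 1.3]{NST2} that for smaller $\sigma$ the fluctuations might belong to another universality class. There is a reason for the exponent $1/4$. The nonlinear terms in the dynamics have size $c/\sigma^2$, so below $c^{1/4}$ they are larger than the fluctuations $\sqrt c$ which one is trying to measure.

We use two ideas from these papers: telescoping $\phi_n$ over its particles, and the linearised Fourier multiplier of \cite{NST1,NST2}. The new step is that we do not rely on the size of the nonlinear terms. We bound their dependence on each angle, which makes them concentrated, and then use rotational symmetry to locate them. The device of extending a Lipschitz function from a good set before applying McDiarmid's inequality \cite{McD} is taken from Combes \cite{Com}.

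\subsection{Statement of results}
Define the Laurent coefficients $v_n(m)$ of the rescaled cluster by
\[
\log\frac{e^{-C_n}\phi_n(z)}{z}=\sum_{m\ge1}v_n(m)z^{-m}.
\]
We compare them with the following sums of independent variables:
\begin{equation}\label{xi}
\xi_n(m)=2\sum_{k=1}^n\gamma_k\,r_{k,n}(m)\,e^{im\theta_k},\qquad
r_{k,n}(m)=\prod_{j=k+1}^n\Big(e^{-m\gamma_j}+\alpha\gamma_j(m-1)e^{-m\sigma_j}\Big).
\end{equation}

\begin{theorem}\label{main}
Let $0<\alpha<1$. There are constants $c_0>0$ and $K$, depending only on $\alpha$ and $\Lambda$, with the following property. For $c<c_0$ and any $(\sigma_n)$ satisfying \eqref{reg}, there are deterministic numbers $\hat T_n$ and an event $\Omega$ with $\PP(\Omega)\ge1-c$ on which, for all $n\ge1$ and all $1\le m\le1/\rho_n$,
\[
|v_n(m)-\xi_n(m)|\le\frac1{L_n}\sqrt{\frac{\gamma_n}{m}},\qquad
|\xi_n(m)|\le K\sqrt{\frac{\gamma_nL_n}{m}},\qquad
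|C_n-\hat T_n|\le\frac{\sqrt{\gamma_n}}{L_n}.
\]
\end{theorem}

Once $nc\ge1$, the standard deviation of $\xi_n(m)$ is of order $\sqrt{\gamma_n/m}$. So the linear theory is accurate at every wavelength down to $\rho_n$, and at the scale of the fluctuations the nonlinear terms only shift the capacity by a deterministic amount.

Let $\mathcal H$ be the space of holomorphic functions on $\Delta$ which are bounded at $\infty$, with the topology of uniform convergence on $\{|z|\ge r\}$ for each $r>1$. Given numbers $s_m$, write $\mathcal F[s_m]$ for the field $\sum_{m\ge0}(A_m+iB_m)z^{-m}$, where $A_m,B_m\sim\mathcal N(0,s_m)$ are all independent. Our first limit theorem concerns capacity rescaling.

\begin{theorem}\label{cap}
Fix $c<c_0$, and suppose that $(\sigma_n)$ satisfies \eqref{reg} and $\sigma_n\to\sigma\in[0,\infty]$. On $\Omega$, for each $r>1$,
\[
\sup_{|z|\ge r}|e^{-C_n}\phi_n(z)-z|=O\Big(\sqrt{n^{-1}\log n}\Big).
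\]
Conditionally on $\Omega$, as $n\to\infty$,
\[
\sqrt n\,\big(e^{-C_n}\phi_n(z)-z\big)\to\mathcal F\left[\frac{2}{\alpha\big(2m+2-\alpha-2\alpha me^{-(m+1)\sigma}\big)}\right]
\]
in distribution on $\mathcal H$.
\end{theorem}

For $\sigma=\infty$ this is the field found in \cite{LT}. For $\sigma=0$ the variances are $2/(\alpha(2(1-\alpha)m+2-\alpha))$. The next result is the small-particle limit.

\begin{theorem}\label{small}
Let $c\to0$ and $nc\to t\in(0,\infty)$, and take $\sigma_k=\sigma$ for all $k$, where $\sigma\to0$ and $\sigma\ge\sqrt c\,\log^{24}(1/c)$. Put $\omega_m=2(1-\alpha)m+2-\alpha$. Then, in distribution on $\mathcal H$,
\[
c^{-1/2}\big(e^{-C_n}\phi_n(z)-z\big)\to\mathcal F\left[\frac{2\big(1-(1+\alpha t)^{-\omega_m/\alpha}\big)}{(1+\alpha t)\,\omega_m}\right].
\]
\end{theorem}

This is the limit obtained in \cite{NST2} for $\sigma\ge c^{1/4-\ve}$. Hence, for HL$(\alpha)$ with $\alpha<1$, no other fluctuation regime occurs at any polynomial scale above that of the particles. Finally we look close to the boundary.

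\begin{theorem}\label{loc}
Fix $c<c_0$ and take $\sigma_n=\rho_n$. Let $h_n\to0$ with $h_n\ge\rho_nL_n^2$. For $\re w>0$ put
\[
Y_n(w)=\frac{h_n}{\sqrt{\gamma_n}}\Big(\frac{z\phi_n'(z)}{\phi_n(z)}-1\Big),\qquad z=e^{h_nw}.
\]
Conditionally on $\Omega$, the finite-dimensional distributions of $Y_n$ converge to those of the centred complex Gaussian field with
\[
\EE\,Y(w)Y(w')=0,\qquad\EE\,Y(w)\overline{Y(w')}=\frac{2}{(1-\alpha)(w+\overline{w'})^2}.
\]
\end{theorem}

The field $Y$ is the derivative of a log-correlated field, and its variance diverges at the value $\alpha=1$ predicted in \cite{HL}.

Our method does not reach $\sigma_n$ of exact order $\sqrt{\gamma_n}$, nor $\sigma_n=0$, where the feedback has fluctuations of order one. We also make no claim for $\alpha\ge1$, or for the models of \cite{NST1,NST2} with non-uniform angles.

\subsection{Outline of the paper}
Section 2 collects deterministic facts about the particles and the linearised dynamics. In Section 3 we define a set of well distributed angle sequences, and compare two clusters built from such sequences. In Section 4 we show that the feedback is stable on this set, so that the cluster stays close to a disk. In Section 5 we discard the nonlinear terms by concentration and prove the four theorems.

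\section{Regularisation}
We write $a\lesssim b$ or $a=O(b)$ when $|a|$ is at most $b$ times a constant depending only on $\alpha$ and $\Lambda$. We always take $c$ to be small in terms of $\alpha$ and $\Lambda$, so every $L_n$ is large. Put
\[
t_{k,n}=T_n-T_k,\qquad\ve_n=L_n^{-8},\qquad\tau_n=\rho_nL_n^{-16},\qquad\kappa=\tfrac34\alpha,\qquad\beta=\tfrac78\alpha .
\]
Since $\gamma_{n+1}=\gamma_ne^{-\alpha\gamma_n}$, we have $1/\gamma_{n+1}-1/\gamma_n=\alpha+O(\gamma_n)$. Thus $\gamma_n\asymp c/(1+\alpha cn)$ and $\sum_n\gamma_n^3\lesssim c^2$. For $1\le k\le n$ and $t=t_{k,n}$,
\begin{equation}\label{slow}
\gamma_k\asymp\gamma_ne^{\alpha t},\qquad L_k+\alpha t\le L_n\le(2+t)L_k,\qquad\rho_n\le\rho_k\le\rho_n+t/100 .
\end{equation}
Also $T_n\lesssim L_n$. In particular, a fixed power of $L_k$ can be replaced by the same power of $L_n$ at the cost of a polynomial in $t$. We absorb such polynomials into a factor $e^{-\text{const}\cdot t}$ by lowering its rate.

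\subsection{Particle estimates}
We use the coordinate $z=e^w$, with $w=y+ix$ and $y>0$. Write $\langle\cdot\rangle$ for the average over an angle, and set
\[
B(w)=\frac{e^w+1}{e^w-1}=1+2\sum_{m\ge1}e^{-mw},\qquad
p(w)=1+\frac1{\operatorname{dist}(w,2\pi i\mathbb Z)},\qquad q(w)=p(w)\Big(1+\frac1y\Big).
\]
The functions $p$ and $q$ decrease in $y$, and change by a bounded factor when $w$ moves by at most $\frac12\min(1,y)$. We have $\langle p(w-i\,\cdot)\rangle\lesssim\log(2+1/y)$ and
\begin{equation}\label{Bb}
|B-1|\lesssim e^{-y}p,\qquad|B'|\lesssim e^{-y}q,\qquad|B''|\lesssim e^{-y}q\,(1+1/y).
\end{equation}
The triangle inequality gives $\min(p(u),p(v))\le2p(u+v)$, and the same holds for $1+1/y$. Hence
\begin{equation}\label{qq}
q(u)q(v)\lesssim q(u+v)\,\big(p(u)+p(v)\big)\Big(1+\frac1{\re u}+\frac1{\re v}\Big).
\end{equation}

Let $\ell_a(w)=\log(e^{-w}f^{(a)}(e^w))$, with $\ell_a(\infty)=a$ and $\ell_0=0$. By the Schwarz lemma, $\re\ell_a\ge0$. The following lemma is a Lipschitz version of the particle estimate of \cite{NST1}.

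\begin{lemma}\label{particle}
There is a constant $\Lambda'$ such that, for $0\le a\le b\le1/\Lambda'$ and $y\ge\Lambda'\sqrt b$,
\[
|\ell_b(w)-\ell_a(w)-(b-a)B(w)|\lesssim(b-a)\sqrt b\,e^{-y}q(w).
\]
\end{lemma}
\begin{proof}
By reflection in the unit circle, the inverse of $f^{(b)}$ extends to a univalent function on $\{|z-1|>\Lambda\sqrt b\}$. It fixes $0$, and has the form $A+e^{-b}(z-1)+\cdots$ at $\infty$. The area theorem gives $A=1+O(b)$ and shows that the omitted set lies within $O(\sqrt b)$ of $1$.

It follows that $g=(f^{(a)})^{-1}\circ f^{(b)}$, which maps $\Delta$ into itself, has modulus one on the unit circle outside an arc $|\theta|\lesssim\sqrt b$. By the Herglotz formula,
\[
u(w):=\log(e^{-w}g(e^w))=\int B(w-i\theta)\,\mu(d\theta)
\]
for a positive measure $\mu$ of mass $b-a$ on this arc. So $u=(b-a)B+O((b-a)\sqrt b\,e^{-y}q)$ and $|u|\lesssim(b-a)/\sqrt b$. The same representation for $\ell_a$ gives $|\ell_a'|\lesssim ae^{-y}q$. Now use $\ell_b(w)=u(w)+\ell_a(w+u(w))$.
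\end{proof}

\subsection{The linearised kernel}
Define
\[
R_{k,n}(w)=2\sum_{m\ge1}r_{k,n}(m)e^{-mw},\qquad\pi_{k,n}=\prod_{j=k+1}^n(1-\alpha\gamma_j)\le e^{-\alpha t_{k,n}} .
\]
The next lemma is where we use $\alpha<1$.

\begin{lemma}\label{kernel}
With $t=t_{k,n}$, we have $0<r_{k,n}(m)\le e^{-t}e^{-(1-\alpha)(m-1)t}$ and
\[
|R_{k,n}(w)|+|R_{k,n}'(w)|\lesssim e^{-t}q(w+t).
\]
\end{lemma}
\begin{proof}
The $j$th factor in \eqref{xi} equals $e^{-m\gamma_j}(1+\alpha\gamma_j(m-1)e^{-m(\sigma_j-\gamma_j)})$, and $\sigma_j\ge\gamma_j$. This gives the first bound. It also gives $|\partial_m\log r_{k,n}(m)|\lesssim t$ for real $m\ge1$.

Let $s=y+t$ and $l\in\{0,1\}$. The sequence $m^lr_{k,n}(m)e^{-my}$ therefore has sum $O(e^{-s}(1+1/s)^{l+1})$ and total variation $O(e^{-s}(1+1/s)^l)$. We use the first bound when $x$ is within $s$ of $2\pi\mathbb Z$, and sum by parts otherwise.
\end{proof}

\section{Estimates}
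Write $\zeta_j=\sigma_j+i\theta_j$. For a rate $a>0$ and a sequence $\mu=(\mu_k)$ of positive measures on the circle, put
\[
q^a_{k,n}(w)=e^{-at_{k,n}}q(w+t_{k,n}),\qquad
[\mu]^a_n(w)=\sum_{k=1}^n\int q^a_{k,n}(w-i\theta)\,\mu_k(d\theta).
\]
Inside the brackets, a sequence of numbers $g_k\ge0$ stands for the measures $g_k\delta_{\theta_k}$.

\subsection{Well distributed angles}
\begin{definition}
Let $G_N$ be the set of $(\theta_1,\dots,\theta_N)$ which satisfy the following for all $n\le N$.
\begin{enumerate}[\normalfont(G1)]
\item If $0\le k<n$, $t_{k,n}\le\tau_n$ and $\re w=\rho_n/16$, then
\[
\Big|\sum_{j=k+1}^n\gamma_j\big(B(w-i\theta_j)-1\big)\Big|\le\tau_nL_n^{-15},\qquad
\sum_{j=k+1}^n\gamma_jp(w-i\theta_j)\le\tau_nL_n .
\]
\item Let $1\le k<n$, $\re w\ge\rho_n/2$ and $\theta'\in\mathbb R$. Let $A_j(\theta)$ be one of $R_{j,n}(w-i\theta)$, $R_{j,n}'(w-i\theta)$ and $\pi_{j,n}$. Let $D_j(\theta)$ be one of $\re(B+B'-1)(\sigma_j+t_{k,j-1}+i\theta-i\theta')$ and $\pi_{k,j-1}$. Then, for each of the six choices,
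\[
\Big|\sum_{j=k+1}^n\gamma_j\big(A_j(\theta_j)D_j(\theta_j)-\langle A_jD_j\rangle\big)\Big|\le\ve_k\,q^\beta_{k,n}(w-i\theta').
\]
\end{enumerate}
\end{definition}
The set $G_N$ is invariant under a common rotation of the angles.

We will often cut $\{k+1,\dots,n\}$ into \emph{blocks}, starting from the top. Each block $\{k'+1,\dots,n'\}$ is as long as possible subject to $t_{k',n'}\le\tau_{n'}$. All blocks but the last have $t_{k',n'}\ge\tau_{n'}/2$.

For $k<j\le n$ and $\re w\ge\rho_n/2$, consider
\[
u_j=w+t_{j,n}-i\theta_j,\qquad u_j'=\zeta_j+t_{k,j-1}-i\theta',\qquad
N_j=1+\frac1{\rho_j+t_{j,n}}+\frac1{\rho_j+t_{k,j}} .
\]
By \eqref{slow}, $\re u_j\ge(\rho_j+t_{j,n})/2$ and $\re u_j'\ge(\rho_j+t_{k,j})/2$. So \eqref{qq} gives
\begin{equation}\label{prod}
q(u_j)q(u_j')\lesssim q(w+t_{k,n}-i\theta')\,\big(p(u_j)+p(u_j')\big)N_j .
\end{equation}
The weight $N_j$ changes by a bounded factor on a block, and $\sum_j\gamma_jN_j\lesssim L_n$. Applying the second part of (G1) to each block, we find that on $G_n$
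\begin{equation}\label{sum}
\sum_{j=k+1}^n\gamma_j\big(p(u_j)+p(u_j')\big)N_j\lesssim L_n^2 .
\end{equation}
The same bound holds with each summand replaced by its average over $\theta_j$.

\begin{lemma}\label{good}
With probability at least $1-c/2$, the angles lie in $G_N$ for all $N$.
\end{lemma}
\begin{proof}
We use Bernstein's inequality: a sum of independent centred complex variables, bounded by $M$ and of total variance $V$, is $O(\sqrt{Vs}+Ms)$ with probability at least $1-4e^{-s}$. We take $s$ to be a large constant multiple of $L_n$.

In (G1) we have $M\lesssim\gamma_n/\rho_n$ and $V\lesssim\gamma_n\tau_n/\rho_n$, and $\gamma_n/(\tau_n\rho_n)=L_n^{-32}$. Both sums are therefore within $O(\tau_nL_n^{-31/2})$ of their means. The first mean is zero and the second is at most $\tau_nL_n/2$.

In (G2), Lemma \ref{kernel} and \eqref{Bb} give $|A_jD_j|\lesssim e^{-\alpha t_{k,n}}q(u_j)q(u_j')$ at $\theta_j$. Put $Q=q^\alpha_{k,n}(w-i\theta')$. Since $\gamma_j/\rho_j^2\le L_k^{-48}$, \eqref{prod} and the averaged form of \eqref{sum} give $M\lesssim L_k^{-48}Q$ and $V\lesssim L_k^{-48}L_n^2Q^2$. The sum is then
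\[
O(L_k^{-24}L_n^{3/2}Q)=O\big(L_k^{-22}q^\beta_{k,n}(w-i\theta')\big).
\]

For $\re w\le1$, all these sums are Lipschitz in $(w,\theta')$ with constant $\gamma_n^{-O(1)}$, and the required bounds are at least $\gamma_n^{O(1)}$. There are at most $n\lesssim1/\gamma_n$ values of $k$. A union bound over a net of size $\gamma_n^{-O(1)}$ therefore suffices. The range $\re w>1$ follows from the maximum principle, since $q\asymp1$ there. The conditions at level $n$ thus fail with probability at most $\gamma_n^3$, and we sum over $n$.
\end{proof}

\begin{lemma}\label{conv}
On $G_n$, for $\re w\ge\rho_n/2$, $0\le s\le13$ and any sequence $\mu$ of positive measures,
\[
[\gamma_jL_j^{-s}]^\kappa_n(w)\lesssim L_n^{2-s},\qquad
\big[\gamma_jL_j^{-s}[\mu]^\kappa_{j-1}(\zeta_j)\big]^\beta_n(w)\lesssim L_n^{2-s}[\mu]^\kappa_n(w),
\]
where $j$ is the index of the outer sequence.
\end{lemma}
\begin{proof}
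The first bound follows from \eqref{slow} and \eqref{sum} with $k=0$. For the second it is enough to treat a unit mass at $\theta'$ at time $k$. We have
\[
L_j^{-s}e^{-\beta t_{j,n}}e^{-\kappa t_{k,j-1}}\lesssim L_n^{-s}e^{-\kappa t_{k,n}},
\]
because $\beta>\kappa$. Now apply \eqref{prod} and \eqref{sum}.
\end{proof}

\subsection{Comparing two clusters}
In this subsection the capacities $c_j$ are arbitrary, and need not satisfy \eqref{model}. Put
\[
F_j(w)=w+\ell_{c_j}(w-i\theta_j),\qquad W_{k,n}=F_{k+1}\circ\dots\circ F_n,\qquad\Psi_n=W_{0,n}.
\]
Then $\Psi_n(w)=\log\phi_n(e^w)$, and
\[
H_n(w):=\log\phi_n'(e^w)=\Psi_n(w)-w+\log\Psi_n'(w).
\]

\begin{lemma}\label{flow}
Let $s\in\{10,15\}$. Suppose that the angles lie in $G_n$ and that $|c_j-\gamma_j|\le\gamma_jL_j^{-s}$ for $j\le n$. Then, for $y\ge\rho_n/4$,
\begin{align}
|W_{k,n}(w)-w-t_{k,n}|&\lesssim L_k^{2-s}\min(1,y+t_{k,n})&&(1\le k\le n),\label{F1}\\
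|W_{k,n}'(w)-1|&\lesssim L_n^{2-s}e^{-y}&&(0\le k\le n),\label{F2}\\
|\Psi_n(w)-w-C_n|+|H_n(w)-C_n|&\lesssim L_n^{2-s}e^{-y}.\label{F3}
\end{align}
\end{lemma}
\begin{proof}
Consider first a single block, so that $t_{k,n}\le\tau_n$, and let $\re w=\rho_n/16$. As long as $W_{j,n}(w)$ is within $\rho_n/32$ of $w$, Lemma \ref{particle} shows that $F_j$ moves it by $O(\gamma_jp(w-i\theta_j))$. By (G1) the total displacement is $O(\tau_nL_n)$, so this condition holds throughout the block. Consequently
\[
\ell_{c_j}(W_{j,n}(w)-i\theta_j)=\gamma_jB(w-i\theta_j)+O\Big(\gamma_jp(w-i\theta_j)\Big(L_n^{-s}+\frac{\sqrt{\gamma_n}}{\rho_n}+\frac{\tau_nL_n}{\rho_n}\Big)\Big).
\]
Summing and using (G1), we see that $E(w)=W_{k,n}(w)-w-t_{k,n}$ is $O(\tau_nL_n^{1-s})$. Now $E$ is a holomorphic function of $e^{-w}$, including at $0$. By the maximum principle and Cauchy's estimate,
\begin{equation}\label{block}
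|E(w)|\lesssim\tau_nL_n^{1-s},\qquad|E'(w)|\lesssim\tau_nL_n^{1-s}e^{-y}(1+1/y)\qquad\text{for }y\ge\rho_n/8 .
\end{equation}

In general we compose over blocks. By induction, at the top $n'$ of each block we have $\re W_{n',n}(w)\ge y+t_{n',n}/2\ge\rho_{n'}/4$, so \eqref{block} applies. The displacement errors sum to at most a constant times
\[
\tau_kL_k^{1-s}+\sum_{j=k+1}^n\gamma_jL_j^{1-s}\lesssim L_k^{1-s}\min(y+t_{k,n},L_k),
\]
by \eqref{slow}. This proves \eqref{F1}. The derivative $W_{k,n}'$ is the product of the factors $1+E'$ over the blocks. By \eqref{F1} and \eqref{block}, the sum of the terms $|E'|$ is at most a constant times
\[
e^{-y}\sum_{\text{blocks}}\tau_{n'}L_{n'}^{1-s}e^{-t_{n',n}}\Big(1+\frac1{y+t_{n',n}}\Big)\lesssim e^{-y}L_n^{2-s}.
\]
This proves \eqref{F2}. Integrating $\Psi_n'-1$ from $w$ to $+\infty$ gives \eqref{F3}.
\end{proof}

Now take two systems $(c_j,\theta_j)$ and $(\tilde c_j,\tilde\theta_j)$, and mark objects built from the second with a tilde. Put
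\[
b_k=c_k-\tilde c_k,\qquad\chi_k=\tilde c_k(\delta_{\theta_k}-\delta_{\tilde\theta_k}),
\]
and define
\begin{equation}\label{U}
\nu_k=b_k\delta_{\theta_k}+\chi_k,\qquad\nu_k^+=|b_k|\delta_{\theta_k}+|\chi_k|,\qquad
U_n(w)=\sum_{k=1}^n\int B(w+t_{k,n}-i\theta)\,\nu_k(d\theta).
\end{equation}
The next lemma linearises the difference of the two clusters. Its error is proportional to the difference of the inputs, however small that is.

\begin{lemma}\label{diff}
Suppose that both systems satisfy the hypotheses of Lemma \ref{flow} with $s=10$. Then, for $\re w\ge\rho_n/2$,
\[
|\Psi_n'-\tilde\Psi_n'-U_n'|+|H_n-\tilde H_n-U_n-U_n'|\lesssim[\ve\nu^+]^\beta_n .
\]
\end{lemma}
\begin{proof}
Let $\Gamma_k=\Psi_{k-1}\circ F_k-\Psi_{k-1}\circ\tilde F_k$. Telescoping gives
\begin{equation}\label{tele}
\Psi_n-\tilde\Psi_n=\sum_{k=1}^n\Gamma_k\circ\tilde W_{k,n}.
\end{equation}
Let $y\ge\rho_k/3$. By Lemma \ref{particle},
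\[
F_k(w)-\tilde F_k(w)=\int B(w-i\theta)\,\nu_k(d\theta)+O\Big(L_k^{-24}e^{-y}\int p(w-i\theta)\,\nu_k^+(d\theta)\Big).
\]
The segment from $F_k(w)$ to $\tilde F_k(w)$ has real part at least $y$, so $\Psi_{k-1}'=1+O(\ve_ke^{-y})$ on it, by \eqref{F2}. Hence $\Gamma_k(w)=\int B(w-i\theta)\nu_k(d\theta)+E_k(w)$, with
\[
|E_k(w)|\lesssim\ve_ke^{-y}\int p(w-i\theta)\,\nu_k^+(d\theta).
\]
For $y\ge2\rho_k/5$, Cauchy's estimate gives the same bound for $E_k'$ with $q$ in place of $p$.

We insert this into \eqref{tele} and its derivative. Put $w'=w+t_{k,n}$, so that $\re w'\ge\rho_k/2$. By Lemma \ref{flow},
\[
|\tilde W_{k,n}(w)-w'|\lesssim\ve_k\min(1,\re w'),\qquad|\tilde W_{k,n}'(w)-1|\lesssim\ve_k .
\]
By \eqref{Bb}, replacing $\tilde W_{k,n}(w)$ by $w'$ and $\tilde W_{k,n}'(w)$ by $1$ costs $O(\ve_ke^{-t_{k,n}}\int q(w'-i\theta)\nu_k^+(d\theta))$. The terms $E_k$ and $E_k'$ obey the same bound. So $\Psi_n-\tilde\Psi_n-U_n$ and its derivative are $O([\ve\nu^+]^\beta_n)$.

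Finally, $\log\Psi_n'-\log\tilde\Psi_n'=(\Psi_n'-\tilde\Psi_n')(1+O(\ve_n))$, and $\ve_n|U_n'|\lesssim[\ve\nu^+]^\beta_n$.
\end{proof}

\section{Uniform convergence in the exterior disk}
\subsection{Stability of the feedback}
Lemma \ref{diff} reduces the rule \eqref{model} to a perturbed linear system for the differences $b_k$, with coefficients that depend on the angles. We now solve this system pathwise.

\begin{proposition}\label{lin}
Suppose that the angles lie in $G_N$. For $k\le N$, let $b_k\in\mathbb R$, let $g_k\ge0$, and let $\chi_k$ be a real measure of total mass zero. Define $\nu_k$, $\nu_k^+$ and $U_k$ by \eqref{U}, and put $d_k=b_1+\dots+b_k$. Suppose that, for $k\le N$,
\begin{align}
b_k&=-\alpha\gamma_k\re(U_{k-1}+U_{k-1}')(\zeta_k)+e_k,\label{sys1}\\
|e_k|&\lesssim g_k+\ve_k|b_k|+\gamma_k[\ve\nu^+]^\beta_{k-1}(\zeta_k).\label{sys2}
\end{align}
Put $S_n=[\,|\chi|+g\,]^\kappa_n$. Then, for $n\le N$ and $\re w\ge\rho_n/2$,
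\begin{gather}
|b_n|\lesssim g_n+\gamma_nS_{n-1}(\zeta_n),\qquad[\ve\nu^+]^\beta_n(w)\le L_n^{-5}S_n(w),\label{out1}\\
\Big|U_n'(w)-\sum_{k=1}^n\int R_{k,n}'(w-i\theta)\,\chi_k(d\theta)\Big|+|d_n|\lesssim[g]^\beta_n(w)+L_n^{-3}S_n(w).\label{out2}
\end{gather}
\end{proposition}
\begin{proof}
We first derive a representation of $U_n$. Put
\begin{align*}
X_j(\theta)&=\re(U_{j-1}+U_{j-1}')(\sigma_j+i\theta)-d_{j-1}\\
&=\sum_{k<j}\int\re(B+B'-1)(\sigma_j+t_{k,j-1}+i\theta-i\theta')\,\nu_k(d\theta'),
\end{align*}
and let $\hat b_j=e_j-\alpha\gamma_jX_j(\theta_j)$. Then \eqref{sys1} reads $b_j=\hat b_j-\alpha\gamma_jd_{j-1}$, so
\begin{equation}\label{d}
d_n=\sum_{j\le n}\hat b_j\pi_{j,n}=\sum_{j\le n}e_j\pi_{j,n}-\alpha\sum_{j\le n}\gamma_j\pi_{j,n}X_j(\theta_j).
\end{equation}

Write $U_n(w)=d_n+\sum_{m\ge1}u_n(m)e^{-mw}$. We have
\[
u_j(m)=e^{-m\gamma_j}u_{j-1}(m)+2\int e^{im\theta}\nu_j(d\theta),\qquad
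2\langle X_je^{im\cdot}\rangle=(1-m)e^{-m\sigma_j}u_{j-1}(m).
\]
Therefore
\[
u_j(m)=r_{j-1,j}(m)u_{j-1}(m)+2\int e^{im\theta}\nu_j(d\theta)+2\alpha\gamma_j\langle X_je^{im\cdot}\rangle .
\]
Iterating and summing over $m$, with the abbreviation $A_j(\theta)=R_{j,n}(w-i\theta)$, we obtain
\begin{equation}\label{duh}
\begin{split}
U_n(w)-d_n={}&\sum_{j\le n}\int A_j\,d\chi_j+\sum_{j\le n}e_jA_j(\theta_j)\\
&-\alpha\sum_{j\le n}\gamma_j\big(A_j(\theta_j)X_j(\theta_j)-\langle A_jX_j\rangle\big)
-\alpha\sum_{j\le n}\gamma_jd_{j-1}A_j(\theta_j).
\end{split}
\end{equation}
The same formula holds for $U_n'$, with $R'$ in place of $R$.

Now substitute the expansion of $X_j$ and the identity $d_{j-1}=\sum_{k<j}\hat b_k\pi_{k,j-1}$, and sum over $j$ first. Since $\langle A_j\rangle=\langle X_j\rangle=0$, the last two sums in \eqref{duh} and the last sum in \eqref{d} are then of the form controlled by (G2). They are all $O(M_n(w))$, where
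\[
M_n=[\,\ve(\nu^++|\hat b|)\,]^\beta_n .
\]
By Lemma \ref{kernel} and \eqref{sys2}, the sums involving $e_j$ are at most a constant times $[g]^\beta_n+M_n+[\gamma_jM_{j-1}(\zeta_j)]^\beta_n$. Let $I_n(w)$ be the left side of \eqref{out2}, plus the modulus of $U_n-d_n-\sum_j\int A_j\,d\chi_j$. We have shown that
\begin{equation}\label{I}
I_n\lesssim[g]^\beta_n+M_n+[\gamma_jM_{j-1}(\zeta_j)]^\beta_n .
\end{equation}

We claim that $M_n\le L_n^{-5}S_n$ on $\{\re w\ge\rho_n/2\}$. Suppose this holds at all times before $n$. For $k<n$, Lemma \ref{conv} and \eqref{I} give
\begin{equation}\label{I2}
I_k\lesssim[g]^\beta_k+L_k^{-3}S_k .
\end{equation}
In particular $|U_k|+|U_k'|+|d_k|\lesssim S_k$, by Lemma \ref{kernel}. Since $\sigma_k\ge\rho_{k-1}/2$, we may use this in \eqref{sys1} and \eqref{sys2}. After absorbing the term $\ve_k|b_k|$, we get
\[
|b_k|+|\hat b_k|\lesssim g_k+\gamma_kS_{k-1}(\zeta_k)\qquad\text{for }k\le n .
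\]
By \eqref{slow} and Lemma \ref{conv},
\[
M_n\lesssim[\ve(|\chi|+g)]^\beta_n+[\ve_j\gamma_jS_{j-1}(\zeta_j)]^\beta_n\lesssim L_n^{-6}S_n .
\]
The implied constant does not depend on $n$, so the claim follows when $c$ is small. This proves \eqref{out1}, and \eqref{I2} now holds for all $k\le N$, which proves \eqref{out2}.
\end{proof}

\subsection{Results}
From now on the capacities are given by \eqref{model}.

\begin{proposition}\label{size}
On $G_N$, for all $n\le N$, we have $|c_n-\gamma_n|\le\gamma_nL_n^{-10}$ and $|C_n-T_n|\lesssim L_n^{-11}$.
\end{proposition}
\begin{proof}
We have $c_1=\gamma_1$. Suppose that the first bound holds at all times before $n$. We compare with the system $\tilde c_k=\gamma_k$, $\tilde\theta_k=\theta_k$. Then $\chi=0$ and $d_k=C_k-T_k$. By \eqref{model},
\[
c_k=\gamma_ke^{-\alpha a_k},\qquad a_k=\re H_{k-1}(\zeta_k)-T_{k-1}.
\]
For $k\le n$, \eqref{F3} gives $a_k=d_{k-1}+O(\ve_k)$. For $k<n$, the induction hypothesis gives $a_k=O(\ve_k)$, so $d_{k-1}$ and $d_k$ are $O(\ve_k)$. Hence $a_n=O(\ve_n)$ as well. Thus, for all $k\le n$,
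\[
-\alpha\gamma_ka_k=b_k(1+O(\ve_k)).
\]

Lemma \ref{flow} with $s=15$ gives $\tilde H_{k-1}(\zeta_k)-T_{k-1}=O(L_k^{-13})$. Together with Lemma \ref{diff}, this shows that \eqref{sys1} and \eqref{sys2} hold for $k\le n$, with $g_k=\gamma_kL_k^{-13}$. By Lemma \ref{conv}, $S_k\lesssim L_k^{-11}$. Proposition \ref{lin} then gives $|b_n|\lesssim\gamma_nL_n^{-11}$ and $|d_n|\lesssim L_n^{-11}$. For small $c$ this completes the induction.
\end{proof}

So Lemma \ref{flow} applies on $G_n$ with $s=10$. In particular the rescaled cluster map is uniformly close to the identity, in the sense of \eqref{F3}, down to distance $\rho_n/4$ from the circle.

\section{Fluctuations}
\subsection{Discarding the lower order terms}
Let $Z_n(m)=v_n(m)-\xi_n(m)$. We regard $Z_n(m)$ and $C_n$ as functions of $\theta=(\theta_1,\dots,\theta_n)$. The next proposition shows that each angle has less influence on them than it has on $\xi_n(m)$.

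\begin{proposition}\label{lip}
Let $\theta,\tilde\theta\in G_n$, let $J=\{k:\theta_k\ne\tilde\theta_k\}$ and let $1\le m\le1/\rho_n$. Then
\[
|Z_n(m)-\tilde Z_n(m)|\lesssim L_n^{-2}\sum_{k\in J}\gamma_ke^{-\kappa t_{k,n}}\frac{1+t_{k,n}}{1+mt_{k,n}},\qquad
|C_n-\tilde C_n|\lesssim L_n^{-2}\sum_{k\in J}\gamma_ke^{-\kappa t_{k,n}} .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{size}, Lemma \ref{diff} applies to the two clusters. If $k\notin J$, the two capacities are computed at the same point $\zeta_k$, and both are $\gamma_k(1+O(\ve_k))$. Hence
\[
-\alpha\gamma_k\re(H_{k-1}-\tilde H_{k-1})(\zeta_k)=b_k(1+O(\ve_k)).
\]
If $k\in J$, both the left side and $b_k$ are $O(\ve_k\gamma_k)$, by \eqref{F3} and Proposition \ref{size}. So \eqref{sys1} and \eqref{sys2} hold with $g_k=\ve_k\gamma_k\mathbf 1_{k\in J}$. In this case
\[
S_n(w)\lesssim S^J(w):=\sum_{k\in J}\gamma_k\big(q^\kappa_{k,n}(w-i\theta_k)+q^\kappa_{k,n}(w-i\tilde\theta_k)\big),\qquad[g]^\beta_n\lesssim\ve_nS^J .
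\]

Let $\Xi_n(w)=\sum_k\gamma_kR_{k,n}(w-i\theta_k)=\sum_m\xi_n(m)e^{-mw}$. Replacing $\tilde c_k$ by $\gamma_k$ in $\chi_k$ turns the sum in \eqref{out2} into $\Xi_n'-\tilde\Xi_n'$, with error $O(\ve_nS^J)$. Lemma \ref{diff} and Proposition \ref{lin} therefore give
\[
|(\Psi_n-\Xi_n)'(w)-(\tilde\Psi_n-\tilde\Xi_n)'(w)|+|C_n-\tilde C_n|\lesssim L_n^{-3}S^J(w)\qquad(\re w\ge\rho_n/2).
\]
Letting $\re w\to\infty$ proves the second claim. For the first, we take the $m$th Fourier coefficient on the line $\re w=1/m$. This gives
\[
m|Z_n(m)-\tilde Z_n(m)|\lesssim L_n^{-2}\sum_{k\in J}\gamma_ke^{-\kappa t_{k,n}}\Big(1+\frac1{1/m+t_{k,n}}\Big),
\]
as required.
\end{proof}

We use McDiarmid's inequality \cite{McD}. It states that if $F$ is a real function of independent variables, and changing the $k$th variable changes $F$ by at most $w_k$, then
\[
\PP(|F-\EE F|>u)\le2\exp\Big(-2u^2\Big/\sum_kw_k^2\Big).
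\]

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ and $m\le1/\rho_n$, and let $F$ be the real or imaginary part of $Z_n(m)$. By Proposition \ref{lip}, $|F(\theta)-F(\tilde\theta)|\le\sum_{k\in J}w_k$ for all $\theta,\tilde\theta\in G_n$. Since $\gamma_k\asymp\gamma_ne^{\alpha t_{k,n}}$ and $2\kappa-\alpha=\alpha/2$, the weights satisfy
\[
\sum_kw_k^2\lesssim L_n^{-4}\gamma_n\Big(\gamma_n+\int_0^\infty e^{-\alpha t/2}\frac{(1+t)^2}{(1+mt)^2}\,dt\Big)\lesssim L_n^{-4}\,\frac{\gamma_n}m .
\]
Following \cite{Com}, we define a function on all angle sequences by
\[
\hat F(\theta)=\inf_{\tilde\theta\in G_n}\Big(F(\tilde\theta)+\sum_kw_k\mathbf 1_{\theta_k\ne\tilde\theta_k}\Big).
\]
It equals $F$ on $G_n$ and has bounded differences $w_k$. Its sublevel sets are projections of Borel sets, so it is Lebesgue measurable. Take $u=\frac14L_n^{-1}\sqrt{\gamma_n/m}$. McDiarmid's inequality gives
\[
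\PP(|\hat F-\EE\hat F|>u)\le2e^{-\text{const}\cdot L_n^2}\le\gamma_n^5 .
\]

We now locate $\EE\hat F$. The set $\mathcal A=G_n\cap\{|F-\EE\hat F|\le u\}$ has probability greater than $1/2$. Adding $\pi/m$ to every angle preserves the law of the angles. It rotates the cluster, and so changes the sign of both $v_n(m)$ and $\xi_n(m)$. Since $\mathcal A$ meets its image under this map, there is a sequence for which both $|F-\EE\hat F|\le u$ and $|-F-\EE\hat F|\le u$. Hence $|\EE\hat F|\le u$, and $|F|\le2u$ on $\mathcal A$. This proves the first bound of the theorem on $G_n$, outside a set of probability $2\gamma_n^5$.

The same argument applies to $F=C_n$, with $u=\sqrt{\gamma_n}/L_n$. Here we omit the symmetry step and put $\hat T_n=\EE\hat F$. Finally, Lemma \ref{kernel} gives
\begin{equation}\label{var}
\sum_{k\le n}\gamma_k^2r_{k,n}(m)^2\lesssim\gamma_n(1/m+\gamma_n)\qquad(m\ge1).
\end{equation}
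So, for large $K$, McDiarmid's inequality shows that the bound on $\xi_n(m)$ fails with probability at most $\gamma_n^5$.

Let $\Omega$ be the event that the angles lie in every $G_n$ and that the three bounds hold for all $n$ and all $m\le1/\rho_n$. By Lemma \ref{good} and a union bound, $\PP(\Omega)\ge1-c$.
\end{proof}

Note that $\Omega$ is invariant under a common rotation of the angles.

\subsection{Laurent coefficients}
\begin{lemma}\label{clt}
In the setting of Theorem \ref{cap}, conditionally on $\Omega$, the field $\sqrt n\sum_{m\ge0}\xi_n(m+1)z^{-m}$ converges in distribution on $\mathcal H$ to the limit stated there. The same holds in the setting of Theorem \ref{small}, with $c^{-1/2}$ in place of $\sqrt n$ and without conditioning.
\end{lemma}
\begin{proof}
The summands of $\gamma_n^{-1/2}\xi_n(m)$ are independent and centred. The $k$th is bounded by a constant times $\sqrt{\gamma_n}\,e^{-(1-\alpha)t_{k,n}}$, so Lindeberg's condition holds. By orthogonality of the functions $e^{im\theta}$, the real and imaginary parts of the $\xi_n(m)$ are all uncorrelated. Each has variance $2\sum_k\gamma_k^2r_{k,n}(m)^2$.

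Put $\lambda_m=m-\alpha(m-1)e^{-m\sigma}$, where $\sigma=0$ in the setting of Theorem \ref{small}. For bounded $t=t_{k,n}$ we have $r_{k,n}(m)=e^{-\lambda_mt}+o(1)$ and $\gamma_k=\gamma_ne^{\alpha t}(1+o(1))$. Lemma \ref{kernel} controls large $t$. So the variance is
\[
(2+o(1))\,\gamma_n\int_0^{T_n}e^{-(2\lambda_m-\alpha)t}\,dt .
\]
In Theorem \ref{cap}, $n\gamma_n\to1/\alpha$ and $T_n\to\infty$. In Theorem \ref{small}, $\gamma_n/c\to1/(1+\alpha t)$ and $e^{\alpha T_n}\to1+\alpha t$. Replacing $m$ by $m+1$ gives the stated variances, and the Lindeberg theorem gives joint convergence of the coefficients. By \eqref{var},
\[
\gamma_n^{-1/2}\,\EE\sup_{|z|\ge r}\Big|\sum_{m\ge M}\xi_n(m+1)z^{-m}\Big|\lesssim\sum_{m\ge M}r^{-m}
\]
uniformly in $n$. Hence the convergence holds on $\mathcal H$.

For fixed $c$, the contribution of any fixed number of initial angles tends to zero. The limit is therefore unchanged by conditioning on an event of positive probability which depends on finitely many angles. Such events approximate $\Omega$ in probability, so we may also condition on $\Omega$. This is R\'enyi's mixing argument \cite{Ren}.
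\end{proof}

\subsection{Convergence as a holomorphic function}
\begin{proof}[Proof of Theorems \ref{cap} and \ref{small}]
Fix $r>1$, and allow constants to depend on $r$. In both limits $\rho_n\to0$. By \eqref{F3} and Lemma \ref{kernel}, on $\Omega$ we have
\begin{equation}\label{tail}
|v_n(m)|+|\xi_n(m)|\lesssim e^{m\rho_n/4}\qquad(m\ge1).
\end{equation}
So the modes $m>1/\rho_n$ contribute $O(\gamma_n/|z|)$ on $\{|z|\ge r\}$. By Theorem \ref{main}, the function $V_n(z)=\sum_mv_n(m)z^{-m}$ then satisfies
\[
|zV_n(z)|\lesssim\sqrt{\gamma_nL_n},\qquad\Big|zV_n(z)-\sum_{m\ge0}\xi_n(m+1)z^{-m}\Big|\lesssim\frac{\sqrt{\gamma_n}}{L_n}\qquad(|z|\ge r).
\]
Also
\[
e^{-C_n}\phi_n(z)-z=z(e^{V_n(z)}-1)=zV_n(z)+O(\gamma_nL_n).
\]
This proves the uniform bound in Theorem \ref{cap}. The limit laws follow from Lemma \ref{clt}, using that $\PP(\Omega)\to1$ in the small-particle limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
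Write $h=h_n$, and allow constants to depend on the points $w,w'$. We have
\[
Y_n(w)=-h\gamma_n^{-1/2}\sum_{m\ge1}mv_n(m)e^{-mhw}.
\]
We first replace $v_n$ by $\xi_n$. The modes $m>1/\rho_n$ are negligible by \eqref{tail}, since $h\ge\rho_nL_n^2$. For the others, the rotation invariance of $\Omega$ makes the variables $\mathbf 1_\Omega Z_n(m)$ orthogonal. Theorem \ref{main} gives
\[
\frac{h^2}{\gamma_n}\,\EE\,\mathbf 1_\Omega\Big|\sum_{m\le1/\rho_n}mZ_n(m)e^{-mhw}\Big|^2\le\frac{h^2}{L_n^2}\sum_{m\ge1}me^{-2mh\re w}\to0 .
\]

It remains to treat $h\gamma_n^{-1/2}\sum_k\gamma_kR_{k,n}'(hw-i\theta_k)$. Its summands are independent and centred, and are $O(\sqrt{\gamma_n}/h)=o(1)$ by Lemma \ref{kernel}. For $mh$ and $t_{k,n}/h$ in compact subsets of $(0,\infty)$, we have $r_{k,n}(m)=e^{-(1-\alpha)mt_{k,n}}+o(1)$, because $m\sigma_j\to0$ uniformly for $k<j\le n$. Hence, for such $m$,
\[
\EE|\xi_n(m)|^2=(1+o(1))\frac{2\gamma_n}{(1-\alpha)m}.
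\]
The remaining $m$ are controlled by \eqref{var}. The covariance therefore converges to
\[
\frac2{1-\alpha}\int_0^\infty se^{-s(w+\overline{w'})}\,ds=\frac2{(1-\alpha)(w+\overline{w'})^2},
\]
and $\EE\,\xi_n(m)\xi_n(m')=0$ for all $m,m'\ge1$. The Lindeberg theorem and the conditioning argument of Lemma \ref{clt} complete the proof.
\end{proof}

\end{document}
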